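\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\renewcommand\P{{\mathbb P}}
\renewcommand\phi{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\cE{{\mathcal E}}
\newcommand\cB{{\mathcal B}}
\newcommand\cK{{\mathcal K}}
\newcommand\cP{{\mathcal P}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Prep{\operatorname{PrePer}}
\newcommand\diam{\operatorname{diam}}
\newcommand\dist{\operatorname{dist}}
\newcommand\id{\mathrm{id}}

\begin{document}

\title{HYPERBOLIC ENDOMORPHISMS OF $\P^k$ WITH IDENTICAL JULIA SET}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
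We ask whether an endomorphism $f$ of $\P^k$ can be recovered from its Julia set $J_f$, the support of its measure of maximal entropy, when only the set is known. In dimension $k\geq 2$ this had been settled only for pairs of polynomial maps. We prove that for a generic hyperbolic $f$, every non-constant endomorphism $g$ with $g(J_f)\subset J_f$ is an iterate of $f$. For all hyperbolic $f$ outside two explicit exceptional classes, we show that some $f^m\circ g$ commutes with an iterate of $f$, so that $J_f$ determines the measure. The main step is a version of Levin's theorem on symmetries of Julia sets, valid in every dimension and for local maps of any positive rank.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:\P^k\to\P^k$ be a holomorphic endomorphism of algebraic degree $d\geq 2$, with Green current $T_f$. Its unique measure of maximal entropy is $\mu_f=T_f^k$, and the support $J_f$ of $\mu_f$ is the (small) Julia set; see \cite{DS}.

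This article concerns the endomorphisms $g$ with $J_g=J_f$. When $f$ and $g$ are both polynomial maps of $\C^k$, the two measures are the pluricomplex equilibrium measures of the Julia sets, and $J_g=J_f$ gives $\mu_g=\mu_f$ at once. For other maps the set need not determine the measure. Blaschke products give counterexamples on $\P^1$, and their symmetric products give counterexamples on every $\P^k$. We show that among hyperbolic maps such behavior is exceptional.

The map $f$ is {\bf hyperbolic} if it is uniformly expanding on $J_f$. Such maps form a nonempty open subset of the space $\End_d$ of endomorphisms of $\P^k$ of degree $d$.

A {\bf tensor bundle} is a subbundle $W\subset (T^*\P^k)^{\otimes e}$ associated with an irreducible representation of $\GL_k(\C)$. We call $f$ {\bf special} if some tensor bundle of rank $\geq 2$ has a rational section $\tau\neq 0$ such that $f^*\tau$ is the product of $\tau$ and a rational function. For $k=1$ no map is special. For $k=2$ the special maps are those preserving an algebraic foliation or web, which were classified by Favre and Pereira \cite{FP1,FP2}.

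Finally, a repelling periodic point with multipliers $\chi_1,\dots,\chi_k$ is {\bf independent} if the $2k$ numbers $\chi_1,\dots,\chi_k,\bar\chi_1,\dots,\bar\chi_k$ are multiplicatively independent.

\begin{theorem}\label{main}
Let $f$ be a hyperbolic, non-special endomorphism of $\P^k$. Assume that at least one of the following holds:
\begin{itemize}
\item[(a)] $J_f$ contains no real-analytic arc;
\item[(b)] $J_f$ contains an independent periodic point.
\end{itemize}
Let $g$ be a non-constant endomorphism of $\P^k$ with $g(J_f\cap\Omega)\subset J_f$ for some open set $\Omega$ meeting $J_f$. Then
\begin{equation}\label{relation}
(f^m\circ g)\circ f^s=f^s\circ (f^m\circ g)\quad\textup{for some $m\geq 0$ and $s\geq 1$.}
\end{equation}
If $\deg g\geq 2$, then $T_g=T_f$, $\mu_g=\mu_f$, and $f$ and $g$ have the same preperiodic points. There are only finitely many such $g$ in each degree.
\end{theorem}

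Nothing is assumed about the degree or the dynamics of $g$.

\begin{cor}\label{equiv}
Let $f$ be as in Theorem \ref{main}. For an endomorphism $g$ of degree $\geq 2$, the following are equivalent:
\begin{itemize}
\item $J_g=J_f$;
\item $J_g\cap\Omega=J_f\cap\Omega\neq\emptyset$ for some open set $\Omega$;
\item $g(J_f)\subset J_f$;
\item $\mu_g=\mu_f$;
\item $f$ and $g$ satisfy \eqref{relation}.
\end{itemize}
\end{cor}

In this paper, {\bf generic} means outside countably many proper real algebraic subsets of $\End_d$. We will see that a generic hyperbolic map is non-special and satisfies (b). Together with the results of Y.~Zhang on centralizers \cite{Z2}, this gives the next theorem.

\begin{theorem}\label{generic}
Let $k,d\geq 2$. For a generic hyperbolic $f\in\End_d$, the non-constant endomorphisms $g$ of $\P^k$ with $g(J_f)\subset J_f$ are exactly
$$\id,\ f,\ f^2,\ f^3,\ \dots$$
In particular, $J_g=J_f$ if and only if $g=f^n$ for some $n\geq 1$.
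\end{theorem}

Both theorems rest on a local statement. For a connected open set $\Omega$ meeting $J_f$, put
$$\cE(\Omega)=\{h:\Omega\to\P^k \textup{ holomorphic}\ :\ h(J_f\cap\Omega)\subset J_f\},$$
with the topology of locally uniform convergence.

\begin{theorem}\label{discrete}
Let $f$ be as in Theorem \ref{main}. Then every non-constant element of $\cE(\Omega)$ is an isolated point of $\cE(\Omega)$.
\end{theorem}

Theorem \ref{discrete} can fail for special maps. If $q$ is a hyperbolic polynomial with Cantor Julia set and $f(z,w)=(q(z),q(w))$, then the maps $(z,w)\mapsto(z,b)$ with $b\in J_q$ are not isolated. The map $z^2$ on $\P^1$ shows that some condition like (a) or (b) is needed as well. Our proofs use the hyperbolicity of $f$ throughout, and we obtain nothing when neither $f$ nor $g$ is hyperbolic.

\medskip
\noindent{\bf Historical background and related results.}
Polynomials in one variable with a given Julia set were described in \cite{BE,SS}. For rational functions, Levin \cite{Le} proved that a compact family of non-constant local symmetries of a non-smooth Julia set is finite. Levin and Przytycki \cite{LP} deduced that such a Julia set determines the measure when there are no parabolic or rotation domains. Ye \cite{Ye} showed that a very general rational function of degree $\geq 3$ shares its measure only with its iterates. Local versions are due to Dujardin, Favre and Gauthier \cite{DFG} and to Ji and Xie \cite{JX}.

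In higher dimension, Ueno \cite{Ue} treated polynomial skew products, and Y.~Zhang \cite{Z1} treated regular polynomial endomorphisms with the same measure. For polynomial automorphisms see \cite{La,Vi} and Dujardin's survey \cite{Du}. In these works, the passage from the set to the measure or the current relies on potential theory in $\C^k$. We know of no earlier result of this kind for non-polynomial endomorphisms of $\P^k$ with $k\geq 2$.

The deduction of Theorem \ref{main} from Theorem \ref{discrete} follows Levin's scheme: one rescales $g$ at a periodic point and takes a limit. The new difficulty is that $f$ is not conformal, so the limit may have rank less than $k$ and cannot be inverted. We therefore work with maps of minimal rank. Two close maps define a small perturbation. Composing the construction with itself doubles the number of perturbations, while their sizes change by bounded factors. Eventually very many of them have the same size, and they add up to a flow. Related ideas appear in the construction of flows in non-discrete pseudogroups \cite{LR} and of weak tangents to overlapping self-similar sets \cite{FHOR}. Self-embeddings of self-similar sets and of self-affine carpets were studied in \cite{EKM,AH}. The use of Siu's theorem in Proposition \ref{algebraic} is modeled on \cite{DFG}.

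\medskip
\noindent{\bf Outline of article.}
Section 2 shows that the inverse branches of a non-special map can be put in general position. Theorem \ref{discrete} is proved in Section 3, Theorem \ref{main} and Corollary \ref{equiv} in Section 4, and Theorem \ref{generic} in Section 5.

\section{Inverse branches and invariant tensors}

In this section we fix notation and prove a transversality property, Proposition \ref{transverse}. It is the only consequence of being non-special that we use. In Sections 2--4, $f$ is hyperbolic and $J=J_f$. We often write composition as a product.

\subsection{Hyperbolic maps}
Recall from \cite{DS} that $f^{-1}(J)=J$, and that $\mu_f$ is mixing and gives no mass to pluripolar sets. The last fact gives:
\begin{itemize}
\item[(J1)] If $\Omega$ is a connected open set meeting $J$, a holomorphic function on $\Omega$ that vanishes on $J\cap\Omega$ is zero.
\end{itemize}
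Choose a Hermitian metric adapted to the expansion, and a Lipschitz constant $\Lambda$ for $f$. There are $\lambda>1$ and $\rho>0$ with the following property.
\begin{itemize}
\item[(J2)] For $y\in J$, the map $f$ multiplies distances in $B(y,2\rho)$ by at least $\lambda$. All $d^{kn}$ inverse branches of $f^n$ are defined on $B(y,2\rho)$ and are $\lambda^{-n}$-Lipschitz there.
\end{itemize}
We call these maps, for all $n\geq 0$, the {\bf branches at} $y$. They send points of $J$ to points of $J$. A branch $\phi$ at $y$ {\bf lands in} $\Omega$ if $\phi(\overline{B}(y,\rho))\subset\Omega$. By mixing and (J2):
\begin{itemize}
\item[(J3)] For every $y\in J$ and every open set $\Omega$ meeting $J$, some branch at $y$ lands in $\Omega$.
\end{itemize}
Hence every backward orbit in $J$ is dense in $J$, and so is the set of periodic points in $J$.

The complement of the critical hypersurface is an affine variety containing $J$. We embed it in an affine space, and take $\rho$ so small that the $2\rho$-neighborhood of $J$ is relatively compact in it. Thus maps with values in this neighborhood can be subtracted, and the theorems of Cauchy and Montel apply to them. In particular:
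\begin{itemize}
\item[(J4)] Every holomorphic map $h$ from a disc into $J$ is constant.
\end{itemize}
Indeed, the maps $f^nh$ have locally bounded derivatives, while $f$ is expanding on $J$.

Put $\delta=\rho/4$. If $E$ meets $J$ and $0<\diam E\leq\delta/2$, let $m(E)$ be the largest $m$ such that $\diam f^i(E)\leq\delta/2$ for all $i\leq m$. For two such sets $E'\subset E$ we have $m(E')\geq m(E)$ and
\begin{equation}\label{time}
m(E)\leq\frac{\log(\delta/\diam E)}{\log\lambda},\qquad
\diam f^{m(E)}(E')>\frac{\delta}{2}\,\Lambda^{m(E)-m(E')-1}.
\end{equation}

\begin{lemma}\label{rescale}
Let $O$ be a ball with center $o$, in $\C^r$ or in $\P^k$. Let $\theta:O\to O$ be holomorphic, with $\theta(o)=o$, $D\theta_o$ invertible, and $\theta^n\to o$ uniformly. There is $\delta_1>0$ with the following property. If $h:O\to\P^k$ is holomorphic, $h(o)\in J$ and $Dh_o\neq 0$, then for infinitely many $n$ there is $m\geq 0$ such that
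$$\diam f^mh\theta^n(O)<\delta,\qquad \diam f^mh\theta^{n}(\theta(O))>\delta_1 .$$
\end{lemma}

\begin{proof}
The sets $E_n=h\theta^n(O)$ decrease and shrink to $h(o)$. By Cauchy's estimate, $\diam E_n$ is at least a constant times $\|Dh_o\,(D\theta_o)^n\|$. So $m(E_n)\leq Cn+O(1)$ by \eqref{time}, where $C$ does not depend on $h$. Therefore $m(E_{n+1})-m(E_n)\leq C+1$ for infinitely many $n$. Take $m=m(E_n)$ and $\delta_1=\frac\delta2\Lambda^{-C-2}$.
\end{proof}

\subsection{Invariant tensors near the Julia set}

\begin{prop}\label{algebraic}
Let $W$ be a tensor bundle of rank $\geq 2$. Suppose that $\ell\subset W$ is a holomorphic line subbundle over a neighborhood $U$ of $J$, with $f^*\ell=\ell$ near $J$. Then $f$ is special.
\end{prop}

\begin{proof}
Let $\cP\to\P^k$ be the bundle of lines in the dual of $W$. The derivative of $f$ induces a dominant rational map $\hat f$ of $\cP$, which is a local biholomorphism over the complement of the critical set. Forms on $\P^k$ are viewed on $\cP$ by pull-back, and $\omega$ is the Fubini--Study form.

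Let $v$ and $e$ denote local holomorphic generators of the tautological bundle of $\cP$ and of $\ell$. The forms $\vartheta=dd^c\log\|v\|$ on $\cP$ and $\gamma=dd^c\log\|e\|$ on $U$ are smooth, and $\vartheta+C\omega>0$ for large $C$. Over $U$, put
$$\Sigma=\{\langle v,e\rangle=0\},\qquad u=\log\frac{|\langle v,e\rangle|}{\|v\|\,\|e\|}\leq 0 .$$
Then $dd^cu=[\Sigma]-\vartheta-\gamma$.

Let $U'\Subset U$ be the $\rho'$-neighborhood of $J$, with $\rho'<\rho$ so small that $f^*\ell=\ell$ on $U'$. By (J2), $f^{-1}(U')\subset U'$. Take a smooth function $\chi\geq 0$ with compact support in $U$ and equal to $1$ on $U'$. The function $u_N=\max(u,-N\chi)$ extends by zero to $\cP$. If $C$ is large, then for every $N\geq 1$ the closed current
$$S_N=\vartheta+CN\omega+dd^cu_N$$
is positive, because the same holds with $u$ or $-N\chi$ in place of $u_N$ near the support of $\chi$.

Resolve the indeterminacy of $\hat f$ by a modification $a:\widetilde\cP\to\cP$ over the critical set, and let $b=\hat f a$. The operator $\hat f_*=b_*a^*$ acts on positive closed $(1,1)$-currents and on their classes. Since $b^*\{\omega\}=d\,a^*\{\omega\}$ and $b$ has degree $d^k$, we have $\hat f_*\{\omega\}=d^{k-1}\{\omega\}$. The group $H^{1,1}(\cP)$ is spanned by $\{\vartheta\}$ and $\{\omega\}$, and restriction to a general fiber gives $\hat f_*\{\vartheta\}=d^k\{\vartheta\}+c\{\omega\}$ for some $c$. Hence the positive closed currents
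$$R_n=d^{-kn}(\hat f_*)^nS_{n^2}$$
have bounded classes, and therefore bounded masses. Let $R$ be a cluster value.

We claim that $R=[\Sigma]$ over $U'$. There we have
$$S_N=(CN\omega-\gamma)+dd^c\max\big\{\log|\langle v,e\rangle|,\ \log(\|v\|\,\|e\|)-N\big\}.$$
Over $B(y,\rho')$ with $y\in J$, the current $R_n$ is the average of the pull-backs of $S_{n^2}$ by the lifts of the $d^{kn}$ branches $\phi$ of $f^{-n}$. The first term contributes mass $O(n^2d^{-n})$, since $f^n_*\omega$ has mass $d^{(k-1)n}$.

For the second term, choose the local generators with norms comparable to $1$. By invariance, $\phi^*e=a_\phi e$ for a nowhere vanishing holomorphic function $a_\phi$. Both $\log|a_\phi|$ and $\log\|\phi_*v\|$ are $O(n)$, uniformly in $\phi$. After subtracting the pluriharmonic function $\log|a_\phi|$, the pulled-back potential lies between
$$\log|\langle v,e\rangle|\quad\textup{and}\quad\max\{\log|\langle v,e\rangle|,\ O(n)-n^2\}.$$
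So these potentials tend to $\log|\langle v,e\rangle|$ in $L^1_{\rm loc}$, uniformly in $\phi$. This proves the claim.

By Siu's theorem \cite{Si}, the points where $R$ has Lelong number $\geq 1$ form an analytic, hence algebraic, subset of $\cP$. Over $U'$ this subset is $\Sigma$. Its general fiber is therefore a hyperplane, so it defines a rational line subbundle of $W$ which agrees with $\ell$ on $U'$. Let $\tau$ be a rational generator. Then $\tau\wedge f^*\tau$ vanishes near $J$, and so everywhere.
\end{proof}

\subsection{Branches in general position}

\begin{prop}\label{transverse}
Suppose that $f$ is not special. Let $y\in J$, and let $\Omega$ be a connected open set meeting $J$. Let $\Phi(x,A)\not\equiv 0$ be a holomorphic function of $x\in\Omega$ and $A\in\Hom(T_y\P^k,T_x\P^k)$, which is a homogeneous polynomial in $A$. Then some branch $\phi$ at $y$ lands in $\Omega$ and satisfies $\Phi(\phi(y),D\phi_y)\neq 0$.
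\end{prop}

\begin{proof}
Let $F$ be the vector bundle whose fiber $F_x$ is the space of homogeneous polynomials on $\Hom(T_y\P^k,T_x\P^k)$ of the same degree as $\Phi$. For $x\in J$, let $V_x\subset F_x$ be spanned by the polynomials
$$(\phi^*\Phi)_x:\ A\mapsto\Phi(\phi(x),D\phi_x\, A),$$
where $\phi$ runs over the branches at $x$ landing in $\Omega$. By (J1) and (J3), $V_x\neq 0$.

Landing in $\Omega$ is an open condition on $x$, so $\dim V_x$ is lower semicontinuous. For every branch $\psi$ at $x$ we have $\psi^*V_{\psi(x)}\subset V_x$. By (J3) we may choose $\psi(x)$ in the open subset of $J$ where the dimension is maximal. Thus $\dim V_x$ is a constant $q$, and $f^*V_{f(x)}=V_x$ on $J$.

Near each point of $J$, the spaces $V_x$ are spanned by $q$ fixed holomorphic sections $\phi^*\Phi$. The resulting germs of subbundles are compatible by (J1). Since $J$ is compact, they define a holomorphic subbundle $V\subset F$ near $J$. By (J1) again, $f^*V=V$ near $J$.

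Suppose that the conclusion fails. Then all elements of $V_y$ vanish at $A=\id$. If $V_y$ were invariant under $\GL(T_y\P^k)$, acting by post-composition on $A$, they would vanish at every invertible $A$, and $V_y$ would be zero. So the line $\bigwedge^qV_y$ is not invariant.

Now $\bigwedge^qF$ is a direct sum of tensor bundles of one order $e$, and the summands of rank one all correspond to the same character. Hence the projection of $\bigwedge^qV$ to some summand $W$ of rank $\geq 2$ is nonzero at $y$. The set of points of $J$ where this projection vanishes is closed and backward invariant, and it misses $y$. It is therefore empty. The image of $\bigwedge^qV$ is an invariant line subbundle of $W$ near $J$, and Proposition \ref{algebraic} shows that $f$ is special, a contradiction.
\end{proof}

\section{Holomorphic maps of the Julia set into itself}

In this section we prove Theorem \ref{discrete}. We assume that $f$ is hyperbolic and non-special, and that some non-constant $h\in\cE(\Omega)$ is the limit of maps $h_n\in\cE(\Omega)$ with $h_n\neq h$. We will show that both (a) and (b) fail.

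\subsection{A nonzero first-order variation}
The differences $h_n-h$, divided by their norms, might tend to zero on compact sets. We first remove this possibility by passing to a suitable scale.

\begin{lemma}\label{variation}
There are a ball $B$ centered on $J$, maps $X_n,X_n'\in\cE(B)$ whose images have diameter $\leq\delta$, and positive numbers $\eps_n\to 0$, such that
$$X_n\to X,\qquad (X_n'-X_n)/\eps_n\to v$$
locally uniformly on $B$. Here $X$ is non-constant, and $v\not\equiv 0$ is a holomorphic section of $X^*T\P^k$.
\end{lemma}

\begin{proof}
By (J1) there is a ball $B_0\Subset\Omega$ centered on $J$ on which $\|Dh\|$ is bounded below and $\diam h(B_0)\leq\delta/2$. Fix a large $n$; the constants below do not depend on it. By (J1), choose $x\in J\cap\frac12B_0$ with $h_n(x)\neq h(x)$.

Let $\phi_t$ be the branch of $f^{-t}$ at $f^t(x)$ which sends $f^t(x)$ to $x$, and let $U_t=\phi_t(B(f^t(x),\rho))$. Then
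\begin{equation}\label{nested}
B(x,\Lambda^{-t}\rho)\subset U_t,\qquad U_{t+1}\subset\phi_t\big(B(f^t(x),\rho/\lambda)\big),
\end{equation}
and $U_t\subset B_0$ for $t\geq t_0$, where $t_0\geq 1$ is a constant. For $t\geq t_0$ put $m_t=m(h(U_t))$. By \eqref{time} and \eqref{nested}, $m_t\leq Ct$. Define
$$a_t=\max_{0\leq i\leq m_t}\ \sup_{U_t}\ \dist(f^ih,f^ih_n),\qquad
b_t=\max_{0\leq i\leq m_t}\ \sup_{U_{t+1}}\ \dist(f^ih,f^ih_n).$$
Then $0<b_t\leq a_t$ and $a_{t+1}\leq\Lambda^{m_{t+1}-m_t}b_t$.

The number $\kappa=a_{t_0}$ tends to $0$ as $n\to\infty$. Since $m_t\to\infty$ and the orbits of $h(x)$ and $h_n(x)$ separate by (J2), there is a first $T>t_0$ with $a_T\geq\sqrt\kappa$. As $a_T\leq\Lambda^{CT}\kappa$, we have $T\geq 2t_0$ for large $n$. Summing the inequalities above and using $a_{t_0}\leq a_T$, we get
$$\sum_{t=t_0}^{T-1}\Big(\log\frac{a_t}{b_t}+m_{t+1}-m_t\Big)\leq(1+\log\Lambda)\,m_T\leq C'T .$$
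So for some $t\in[t_0,T)$, both $\log(a_t/b_t)$ and $m_{t+1}-m_t$ are at most $2C'$. For this $t$, set
$$y_n=f^t(x),\qquad X_n=f^{m_t}h\phi_t,\qquad X_n'=f^{m_t}h_n\phi_t,\qquad \eps_n=a_t<\sqrt\kappa .$$

Because $a_t$ is small, (J2) shows that the maxima defining $a_t$ and $b_t$ are attained at $i=m_t$. On $B(y_n,\rho)$, the image of $X_n$ has diameter $\leq\delta/2$, and $\dist(X_n,X_n')\leq\eps_n$. On $B(y_n,\rho/\lambda)$, by \eqref{time} and \eqref{nested}, both the diameter of the image of $X_n$ and the supremum of $\dist(X_n,X'_n)/\eps_n$ are bounded below by a positive constant.

Pass to a subsequence with $y_n\to y$. Take $B=B(y,\rho')$ with $\rho/\lambda<\rho'<\rho$, and apply Montel's theorem.
\end{proof}

\subsection{Maps of minimal rank}
Let $r\geq 1$ be the least generic rank of a non-constant map in $\cE(\Omega')$, as $\Omega'$ ranges over all connected open sets meeting $J$. Let $\Delta$ be the unit ball of $\C^r$.

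\begin{lemma}\label{model}
There are an open set $\Omega_0$ meeting $J$, a holomorphic submersion $\pi:\Omega_0\to\frac14\Delta$, and holomorphic embeddings $\iota:3\Delta\to\P^k$ and $\theta_0:3\Delta\to\frac14\Delta$, such that for $P=\pi(J\cap\Omega_0)$ we have
$$\iota(P)\subset J,\quad \diam\iota(3\Delta)\leq\delta,\quad \theta_0(P)\subset P,\quad \theta_0(0)=0\in\overline P .$$
\end{lemma}

\begin{proof}
Take a map of minimal rank. By (J1) it has constant rank $r$ near some point of $J$. On a small ball $\Omega_1$ around that point it factors as $\iota\pi$. Here $\pi:\Omega_1\to\frac14\Delta$ is a submersion, and $\iota$ is an embedding of $\Delta$ whose image has diameter $\leq\delta$. Put $P_1=\pi(J\cap\Omega_1)$, so that $\iota(\overline{P_1})\subset J$.

Let $z\in\overline{P_1}$. Apply Proposition \ref{transverse} at $\iota(z)$ to $\Phi(x,A)=\det(D\pi_x\,A\,D\iota_z)$. We get a map $\theta=\pi\phi\iota:\Delta\to\frac14\Delta$ with $D\theta_z$ invertible. It sends $P_1$ into $P_1$, and it is $\frac12$-Lipschitz on $\frac12\Delta$ by Cauchy's estimate. By compactness there is $s\in(0,\frac14)$ such that, for every $z\in\overline{P_1}$, one such map $\theta_{[z]}$ has invertible derivative on $\overline B(z,s)$.

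Start with $z_0\in P_1$ and put $z_{i+1}=\theta_{[z_i]}(z_i)$. Choose $i<j$ with $|z_i-z_j|<s/2$. The composition $\theta_{[z_{j-1}]}\cdots\theta_{[z_i]}$ is a $\frac12$-Lipschitz self-map of $\overline B(z_i,s)$ with invertible derivative. Its fixed point is interior and lies in $\overline{P_1}$.

Translate and rescale the coordinates so that $3\Delta$ becomes a small ball centered at this fixed point, on which the composition is injective. Let $\theta_0$ be its fourth iterate, and let $\Omega_0=\Omega_1\cap\pi^{-1}(\frac14\Delta)$.
\end{proof}

By (J1), a holomorphic function on $\Delta$ vanishing on $P$ is zero. When we apply Proposition \ref{transverse} to obtain a branch landing in $\Omega_0$, we use a component of $\Omega_0$ that meets $J$.

Let $\cB$ be the set of holomorphic maps $\beta:\Delta\to\P^k$ with $\beta(P)\subset J$. The minimality of $r$, applied to $\beta\pi$, gives:
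\begin{equation}\label{rank}
\textup{every non-constant $\beta\in\cB$ has generic rank $r$.}
\end{equation}
Let $\delta_1$ be given by Lemma \ref{rescale} for $O=\Delta$ and $\theta=\theta_0$, and put
$$\cK=\{\beta\in\cB\ :\ \diam\beta(\Delta)\leq\delta,\ \ \diam\beta(\tfrac14\Delta)\geq\delta_1\}.$$
This set is compact. We say that $\beta$ is {\bf strictly} in $\cK$ if both inequalities are strict. The next lemma composes an element of $\cK$ with itself and returns to $\cK$ at bounded cost.

\begin{lemma}\label{square}
There is $c\in(0,\frac12)$ with the following property. For every $\beta\in\cK$ there are a holomorphic map $\theta:3\Delta\to\frac14\Delta$ with $\theta(P)\subset P$, a branch $\phi$ sending $\beta(\Delta)$ into $\Omega_0$, and $m\geq 0$, such that for $\eta=\pi\phi\beta\theta$:
\begin{itemize}
\item the restriction of $f^m\beta\eta$ to $\Delta$ belongs to $\cK$;
\item $|\theta(z)-\theta(z')|\geq c|z-z'|$ and $|\eta(z)-\eta(z')|\geq c|z-z'|$ on $2\Delta$.
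\end{itemize}
\end{lemma}

\begin{proof}
Fix $\beta\in\cK$, and $z\in P$ with $D\beta_z\neq 0$. Proposition \ref{transverse} gives a branch $\phi$ at $\beta(z)$, landing in $\Omega_0$, such that $\alpha=\pi\phi\beta$ is non-constant. Since $\iota\alpha\in\cB$, the map $\alpha$ has generic rank $r$ by \eqref{rank}. So $\beta\alpha$ is non-constant.

Let $Q\not\equiv0$ be the product of $\det D\alpha$ and a nonzero entry of $D(\beta\alpha)$. Apply Proposition \ref{transverse} at $\iota(0)$ to
$$\Phi(x,A)=Q(\pi(x))\det(D\pi_x\,A\,D\iota_0).$$
We obtain $\theta'=\pi\phi'\iota:3\Delta\to\frac14\Delta$ with $\theta'(P)\subset P$. The maps $\theta'$ and $\alpha\theta'$ are invertible near $0$, and $D(\beta\alpha\theta')_0\neq 0$.

For large $n$, both $\theta=\theta'\theta_0^n$ and $\eta=\alpha\theta$ are embeddings of $3\Delta$. By Lemma \ref{rescale}, applied to $\beta\alpha\theta'$, we can choose such an $n$ and an $m$ for which $f^m\beta\eta$ is strictly in $\cK$. The same $\theta,\phi,m$ and one constant $c$ then work for all elements of $\cK$ near $\beta$. The lemma follows from the compactness of $\cK$.
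\end{proof}

\begin{lemma}\label{seed}
There are $c_1,c_2>0$ and, for all large $n$, maps $\beta_n\in\cK$ and holomorphic maps $\psi_n:\Delta\to\C^r$, such that $\beta_n\psi_n(P)\subset J$ and
$$c_1\eps_n\leq|\psi_n(z)-z|\leq c_2\eps_n\quad\textup{for all $z\in\Delta$.}$$
\end{lemma}

\begin{proof}
In the notation of Lemma \ref{variation}, choose $x\in J\cap B$ with $v(x)\neq 0$ and $DX_x\neq 0$. Let $v'\neq 0$ be in the image of $DX_x$, and let $\pi^1$ be the first coordinate of $\pi$. Apply Proposition \ref{transverse} at $X(x)$ to the product $(D\pi^1Av')\,(D\pi^1Av(x))$. We get a branch $\phi$ landing in $\Omega_0$ such that $Y=\pi\phi X$ is non-constant and $w=D(\pi\phi)\,v$ is not identically zero. Since $\iota Y\in\cE(B)$, the map $Y$ has generic rank $r$.

Next apply Proposition \ref{transverse} at $\iota(0)$ to the product of $\det(DY\,A\,D\iota_0)$ and a nonzero coordinate of $w$. We get a branch $\phi'$ landing in $B$ such that $Y\phi'\iota$ is invertible near $0$ and $w(\phi'\iota(0))\neq 0$.

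Put $\nu=\phi'\iota\theta_0^s$. For large $s$, the map $\alpha=Y\nu$ is an embedding of $3\Delta$, and $|w\circ\nu|$ is bounded above and below on $3\Delta$. By Lemma \ref{rescale} we can choose such an $s$ and an $m$ for which $f^m\iota\alpha$ is strictly in $\cK$.

The maps $\alpha_n=\pi\phi X_n\nu$ and $\alpha_n'=\pi\phi X_n'\nu$ send $P$ into $P$. They converge to $\alpha$, and $(\alpha_n'-\alpha_n)/\eps_n\to w\circ\nu$, uniformly on $3\Delta$. So $\beta_n=f^m\iota\alpha_n$ and $\psi_n=\alpha_n^{-1}\alpha_n'$ have the required properties.
\end{proof}

\subsection{From one perturbation to a flow}

\begin{prop}\label{flow}
There are $\beta\in\cK$ and a holomorphic vector field $\xi\not\equiv 0$ on $\Delta$ with $|\xi|\leq 1$, whose flow $\xi^t$ satisfies
$$\beta(\xi^t(P))\subset J\quad\textup{for all $0\leq t\leq\tfrac14$.}$$
\end{prop}

\begin{proof}
Fix $\sigma\in(0,c/2)$ and put $L=\lfloor 1/(4\sigma)\rfloor$. A {\bf cube} is a list $(\beta;\psi_1,\dots,\psi_j)$ with the following properties:
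\begin{itemize}
\item $\beta\in\cK$;
\item each $\psi_i:\Delta\to\C^r$ is holomorphic, and $|\psi_i-\id|\leq\sigma$ on $\Delta$;
\item $\beta\psi_S(P)\subset J$ for every $S=\{i_1<\dots<i_l\}$ with $l\leq L$, where $\psi_S=\psi_{i_1}\cdots\psi_{i_l}$.
\end{itemize}
The last condition makes sense because $\psi_S$ maps $\frac14\Delta$ into $\frac12\Delta$. We call the $\psi_i$ the {\bf sides} of the cube.

\smallskip
{\em Step 1: doubling a cube.} Given a cube, take $\theta,\phi,m,\eta$ from Lemma \ref{square}. Let $\gamma$ be $\theta$ or $\eta$, and let $\psi$ be a side. For $z\in\Delta$, the set $\gamma(B(z,\frac12))$ contains $B(\gamma(z),c/2)$. So $\psi^\gamma=\gamma^{-1}\psi\gamma$ is a holomorphic map from $\Delta$ to $\frac32\Delta$. By Cauchy's estimate, $\gamma$ is $\frac12$-Lipschitz on $\frac32\Delta$. Hence for $z\in\Delta$,
\begin{equation}\label{sides}
2\,|\psi(\gamma z)-\gamma z|\ \leq\ |\psi^\gamma(z)-z|\ \leq\ c^{-1}|\psi(\gamma z)-\gamma z| .
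\end{equation}
We call $\psi^\eta$ and $\psi^\theta$ the children of $\psi$. Consider the list
$$(f^m\beta\eta;\ \psi_1^\eta,\dots,\psi_j^\eta,\ \psi_1^\theta,\dots,\psi_j^\theta),$$
and delete every child that moves some point of $\Delta$ by more than $\sigma$.

The result is again a cube. Indeed, let $S$ and $S'$ index surviving children of the first and second kind, with $|S|+|S'|\leq L$. For $z\in P$ we have
$$f^m\beta\eta\,\psi^\eta_S\,\psi^\theta_{S'}(z)=f^m\beta\psi_S\,\eta\,\psi^\theta_{S'}(z)=f^m\beta\psi_S\big(\pi\phi\,\beta\psi_{S'}(\theta z)\big).$$
Here $\theta z\in P$, so $\beta\psi_{S'}(\theta z)\in J$. The map $\pi\phi$ sends this point into $P$, and $f^m\beta\psi_S$ sends $P$ into $J$.

\smallskip
{\em Step 2: many sides of the same size.} Start with the cube $(\beta_n;\psi_n)$ of Lemma \ref{seed}, for large $n$, and double it repeatedly. By \eqref{sides}, every side of generation $l$ satisfies
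$$2^lc_1\eps_n\leq|\psi-\id|\leq c^{-l}c_2\eps_n\quad\textup{on $\Delta$.}$$
So no child is deleted up to a generation $l_0\geq a\log(1/\eps_n)$, and no side survives beyond a generation $l_1\leq a'\log(1/\eps_n)$. The constants $a,a'>0$ do not depend on $n$.

Call a side {\bf final} if both of its children are deleted. Each of the $2^{l_0}$ sides of generation $l_0$ is final or has a final descendant. Thus some generation contains at least $2^{l_0}/(l_1+1)$ final sides, and this number tends to infinity with $n$. By \eqref{sides}, for a final side $\psi$ the vector field $\xi=(\psi-\id)/\sigma$ satisfies
\begin{equation}\label{fields}
\sup_{\Delta}|\xi|\leq 1,\qquad \sup_{\frac14\Delta}|\xi|\geq c .
\end{equation}

\smallskip
{\em Step 3: the limit.} The holomorphic vector fields satisfying \eqref{fields} form a compact family. By Step 2 and the pigeonhole principle, there is a cube
$$(\beta^\sigma;\ \id+\sigma\xi_1^\sigma,\ \dots,\ \id+\sigma\xi_L^\sigma)$$
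in which all $\xi^\sigma_i$ satisfy \eqref{fields}, and $|\xi^\sigma_i-\xi^\sigma_1|\leq\sigma$ on $\frac34\Delta$.

Let $\sigma\to 0$ along a sequence for which $\beta^\sigma\to\beta\in\cK$ and $\xi_1^\sigma\to\xi$. Then $\xi$ satisfies \eqref{fields}. Let $0\leq t\leq\frac14$. By the convergence of Euler's method, the composition of the first $\lfloor t/\sigma\rfloor$ sides tends to $\xi^t$ uniformly on $\frac14\Delta$. Since $J$ is closed, $\beta(\xi^t(P))\subset J$.
\end{proof}

\medskip
{\bf Proof of Theorem \ref{discrete}.} Suppose that some non-constant map is not isolated. Take $\beta$ and $\xi$ from Proposition \ref{flow}. Let $\Delta^*\subset\Delta$ be the open set where $\beta$ is an immersion and $\xi\neq 0$. By \eqref{rank} its complement is a proper analytic set, so $\Delta^*$ meets $P$. For $z\in P\cap\Delta^*$, the map $t\mapsto\beta(\xi^t(z))$ traces a real-analytic arc in $J$. So (a) fails.

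It remains to derive a contradiction from (b). Among the real-analytic submanifolds of $\Delta^*$, not necessarily closed, that lie in $\beta^{-1}(J)$, choose one $M$ of maximal dimension $q$. By (J4), $q<2r$. Fix $z\in M$ and a real basis $e_1,\dots,e_q$ of $T_zM$. Let $H\neq\C^r$ be the largest complex subspace of $T_zM$.

Put $y=\beta(z)$ and $\Omega^*=\pi^{-1}(\Delta^*)$. Let $\phi$ be any branch at $y$ landing in $\Omega^*$. The map $(z',t)\mapsto\xi^t(\pi\phi\beta(z'))$ sends $M\times[0,\frac14]$ into $\beta^{-1}(J)$. If it were an immersion at $(z,0)$, it would be one at $(z,t)$ for small $t>0$, contrary to the maximality of $q$. So, with wedge products taken over $\R$,
\begin{equation}\label{wedge}
D(\pi\phi\beta)_ze_1\wedge\dots\wedge D(\pi\phi\beta)_ze_q\wedge\xi(\pi\phi(y))=0 .
\end{equation}

Let $p\in J$ be an independent periodic point, and let $\phi_p$ be the branch at $p$ which inverts its return map. The multipliers have no resonance. By Poincar\'e's linearization theorem, there are coordinates on a polydisc $O\subset B(p,\rho)$ centered at $p=0$ in which $\phi_p$ is the matrix $A_0=\operatorname{diag}(\chi_1^{-1},\dots,\chi_k^{-1})$.

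Choose a branch $\phi_1$ at $p$ landing in $\Omega^*$, and put $\pi_1=\pi\phi_1$ and $w=\xi(\pi_1(0))\neq0$. Let $\ell\neq 0$ be a complex linear form vanishing on $H$. In the coordinates of $O$, write $G(A)=(D\pi_1)_0\,A\,D\beta_z$. Every $r\times r$ matrix is of this form. So Proposition \ref{transverse} applies to $\det G(A)\cdot\ell(\operatorname{adj}(G(A))\,w)$. It gives a branch $\phi_2$ at $y$, landing in $O$, such that $G=G((D\phi_2)_y)$ is invertible and
\begin{equation}\label{notinH}
G^{-1}w\notin H .
\end{equation}

Put $x=\phi_2(y)$ and $v_i=D(\phi_2\beta)_ze_i$. For small complex diagonal matrices $A$, define the real-analytic function
$$\Psi(A)=(D\pi_1)_{Ax}Av_1\wedge\dots\wedge(D\pi_1)_{Ax}Av_q\wedge\xi(\pi_1(Ax)).$$
By \eqref{wedge} for $\phi=\phi_1\phi_p^n\phi_2$, we have $\Psi(A_0^n)=0$ for all large $n$.

Expand $\Psi$ in monomials in the entries of $A$ and $\bar A$. This gives absolutely convergent relations $\sum_j C_j\nu_j^n=0$ for all $n\geq n_0$, where the $C_j$ are the Taylor coefficients and the $\nu_j$ are the values of the monomials at $A_0$. The $\nu_j$ tend to $0$, and they are pairwise distinct because $p$ is independent. So the meromorphic function $\sum_jC_j\nu_j^{n_0}/(1-\nu_js)$ of $s$ is zero, and its residues show that every $C_j$ vanishes. Thus $\Psi\equiv 0$ near $0$.

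Now take $A=s\zeta\cdot\id$ with $s>0$ and $|\zeta|=1$. Dividing by $s^q$ and letting $s\to 0$, we find
$$\zeta Ge_1\wedge\dots\wedge\zeta Ge_q\wedge w=0 .$$
Hence $\zeta^{-1}G^{-1}w\in T_zM$ for every $\zeta$ on the unit circle. This means that $G^{-1}w\in H$, contradicting \eqref{notinH}. \qed

\section{Endomorphisms with identical Julia set}

In this section we pass from the local theorem to global maps.

\medskip
{\bf Proof of Theorem \ref{main}.} By (J1) and the density of periodic points, there is a periodic point $p\in J\cap\Omega$ with $Dg_p\neq 0$. Let $b$ be its period, let $\phi$ be the branch of $f^{-b}$ fixing $p$, and put $O=B(p,\rho)$.

Lemma \ref{rescale} gives infinitely many maps $f^mg\phi^n\in\cE(O)$, with $n\to\infty$, which form a normal family. Their limits are non-constant because $\phi(O)\Subset O$. By Theorem \ref{discrete}, a convergent subsequence is eventually constant. So
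$$f^mg\phi^n=f^{m'}g\phi^{n'}\quad\textup{for some $n<n'$ and $m,m'\geq 0$.}$$
Precompose with $f^{bn'}$ near $p$, and put $s=b(n'-n)$. We obtain $f^mgf^s=f^{m'}g$ near $p$, and hence on $\P^k$. Comparing degrees gives $m'=m+s$. This is \eqref{relation}.

Write $u=f^mg$ and $e=\deg g$. The current $T_f$ is the only positive closed $(1,1)$-current $S$ of mass $1$ with continuous local potentials and $(f^s)^*S=d^sS$. Since $u$ commutes with $f^s$, the current $u^*T_f/\deg u$ has these properties, and so equals $T_f$. As $(f^m)^*T_f=d^mT_f$, we get
\begin{equation}\label{pullback}
g^*T_f=e\,T_f .
\end{equation}
If $e\geq 2$, the same uniqueness for $g$ gives $T_g=T_f$, and so $\mu_g=\mu_f$.

For the preperiodic points, work over a finitely generated field over which $f$, $g$ and a given point are defined. Moriwaki's height \cite{Mo} has the Northcott property there, so the canonical heights $\hat h_f$ and $\hat h_g$ vanish exactly at the preperiodic points of $f$ and $g$. The argument just given, with $\hat h_f$ in place of $T_f$, shows that $\hat h_f\circ g=e\,\hat h_f$. So $\hat h_g=\hat h_f$ and $\Prep(g)=\Prep(f)$.

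Finally, fix $e\geq 1$. By \eqref{pullback}, every $g$ as in the theorem satisfies $g^*\mu_f=e^k\mu_f$, and so lies in $\cE(\P^k)$. It also has a lift $\tilde g$ to $\C^{k+1}$ with $G_f\circ\tilde g=e\,G_f$, where $G_f$ is the homogeneous Green function. Since $G_f-\log\|\cdot\|$ is bounded, these lifts are uniformly bounded above and below on the unit sphere. So every sequence of such maps of degree $e$ has a subsequence converging to an endomorphism of degree $e$. By Theorem \ref{discrete} there are only finitely many of them. \qed

\medskip
{\bf Proof of Corollary \ref{equiv}.} If $\mu_g=\mu_f$, then $J_g=J_f$, which implies the second and third statements. The third implies \eqref{relation} by Theorem \ref{main}, and we have just seen that \eqref{relation} implies $\mu_g=\mu_f$.

Suppose now that $J_g\cap\Omega=J_f\cap\Omega\neq\emptyset$. By Poincar\'e recurrence for $\mu_g$, some set $\Omega'=\Omega\cap g^{-n}(\Omega)$ with $n\geq 1$ meets $J_g$, and hence $J_f$. Then $g^n(J_f\cap\Omega')\subset J_g\cap\Omega\subset J_f$. Theorem \ref{main} gives $\mu_g=\mu_{g^n}=\mu_f$. \qed

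\section{Generic hyperbolic endomorphisms}

In this section we check that the hypotheses of Theorem \ref{main} are generic among hyperbolic maps, and we prove Theorem \ref{generic}. Let $k,d\geq 2$.

\begin{prop}\label{nonspecial}
The special maps lie in a countable union of proper Zariski closed subsets of $\End_d$.
\end{prop}

\begin{proof}
Fix a tensor bundle $W$ of rank $\geq 2$ and an integer $l$. The pairs $(f,[\tau])$ with $0\neq\tau\in H^0(\P^k,W\otimes\mathcal O(l))$ and $\tau\wedge f^*\tau=0$ form an algebraic set $Z$, which is proper over $\End_d$. Every special map lies in the image of one of these countably many sets. So it suffices to show that $Z\to\End_d$ is not onto. Suppose that it is.

Let $q(z)=z+Rz(z-1)\cdots(z-d+1)$ with $R>0$ large. All critical points of $q$ escape to infinity, and $0$ and $1$ are repelling fixed points with $|q'(0)|\neq|q'(1)|$. Let $N$ be the $k\times k$ matrix with all entries equal to $1$, and put
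$$f_t(z)=(q(z_1),\dots,q(z_k))+tNz .$$
These maps belong to $\End_d$, and $f_0$ is hyperbolic with Julia set $J_0=(J_q)^k$.

By properness there is a germ of holomorphic curve $s\mapsto(f_{t(s)},[\tau_s])$ in $Z$, with $t(0)=0$ and $t$ non-constant. The line $\ell(s,z)=\C\,\tau_s(z)$ depends meromorphically on $(s,z)$ and is invariant under $(s,z)\mapsto(s,f_{t(s)}(z))$. Its indeterminacy set has codimension $\geq 2$, so it meets $\{s=0\}$ in a proper analytic subset $I$ of $\C^k$. Since $f_0$ has no critical point on $J_0$, the set $I\cap J_0$ is backward invariant. It is empty by (J1) and (J3). Thus $\ell$ is holomorphic near $\{0\}\times J_0$.

Let $\Gamma\subset\GL_k(\C)$ be the stabilizer of the line $\ell(0,0)$. It is an algebraic group containing the scalars. The line $\ell(s,0)$ is fixed by $q'(0)\,\id+t(s)N$, and so by $\id+t(s)N/q'(0)$. Letting $s\to 0$, we see that $N$ lies in the Lie algebra of $\Gamma$.

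At the fixed point $z=(1,0,\dots,0)$ of $f_0$, the line $\ell(0,z)$ is fixed by the matrix $\operatorname{diag}(q'(1)/q'(0),1,\dots,1)$, which has infinite order. So it is fixed by the whole group $\operatorname{diag}(\C^*,1,\dots,1)$. Since $Df_0$ is diagonal, the set of $z\in J_0$ with this property is closed and backward invariant. It therefore contains $0$. The same holds for the other coordinates, so $\Gamma$ contains all invertible diagonal matrices.

The diagonal matrices and $N$ generate the Lie algebra $\mathfrak{gl}_k$. Hence $\Gamma=\GL_k(\C)$. This is impossible, because an irreducible representation of dimension $\geq 2$ has no invariant line.
\end{proof}

\begin{prop}\label{independent}
For generic $f\in\End_d$, every repelling periodic point is independent.
\end{prop}

\begin{proof}
Let $Z$ be an irreducible component of $Z_n=\{(f,p):f^n(p)=p\}$ that contains a pair with $p$ repelling. The projection $Z\to\End_d$ is proper, and it is a local isomorphism at that pair. So it is onto, and $\dim Z=\dim\End_d$.

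In particular $Z$ contains a pair $(f_0,p_0)$ with $f_0=[z_0^d:\dots:z_k^d]$. The eigenvalues of $Df_0^n$ at $p_0$ are $0$ or $d^n$, so $Z_n\to\End_d$ is a local isomorphism at this pair too. In a standard affine chart containing $p_0$, deform $f_0$ to $(z_1^d+c_1,\dots,z_k^d+c_k)$. The eigenvalues become algebraic functions $\chi_1(c_1),\dots,\chi_k(c_k)$. None is constant, since the multipliers of all cycles of $z^d+c$ in $\C$ tend to infinity with $c$.

So the characteristic polynomial of $Df^n_p$ defines a dominant morphism $Z\to\C^k$. The polynomials whose roots are nonzero and satisfy a given nontrivial relation $\prod\chi_i^{a_i}\bar\chi_i^{b_i}=1$ form a semialgebraic set of positive codimension. Its preimage in $Z$, and the image of that preimage in $\End_d$, are also semialgebraic of positive codimension. There are countably many choices of $n$, of $Z$ and of the relation.
\end{proof}

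We use the following results of Y.~Zhang \cite[Theorem A, Theorem 4.1 and Section 2]{Z2}. They are needed only for Theorem \ref{generic}.

\begin{theorem}[Zhang]\label{zhang}
Every $f$ in a dense Zariski open subset of $\End_d$ has the following properties.
\begin{enumerate}
\item A dominant rational self-map of $\P^k$ that commutes with an iterate of $f$ equals $f^l$ for some $l\geq 0$.
\item If $f^l=F_1\circ F_2$, where $F_2:\P^k\to Y$ and $F_1:Y\to\P^k$ are finite and $Y$ is a normal projective variety, then $F_2=\alpha^{-1}f^j$ and $F_1=f^{l-j}\alpha$ for some $0\leq j\leq l$ and some isomorphism $\alpha:Y\to\P^k$.
\item The ramification divisor of $f$ is reduced and irreducible, and $f$ maps it birationally onto its image.
\end{enumerate}
\end{theorem}

{\bf Proof of Theorem \ref{generic}.} By Propositions \ref{nonspecial} and \ref{independent}, a generic hyperbolic $f$ satisfies the hypotheses of Theorem \ref{main}. We may also assume that it satisfies the conclusions of Theorem \ref{zhang}.

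Let $g$ be non-constant with $g(J_f)\subset J_f$. By \eqref{relation} and (1), $f^mg=f^l$ for some $m,l\geq 0$. By (2) and a comparison of degrees, $g=\alpha^{-1}f^{l-m}$ for an automorphism $\alpha$ of $\P^k$ with $f^m\alpha=f^m$. In particular $\alpha$ has finite order.

Suppose that $\alpha\neq\id$. Then $f^m$ factors through the quotient map $\P^k\to\P^k/\langle\alpha\rangle$. By (2), this quotient map is $f^j$ up to isomorphism, for some $j\geq 1$. So $f^j$ is a Galois covering, and hence so is its right factor $f$. By (3), the fiber of $f$ over a general critical value has exactly one ramification point, of index $2$. For a Galois covering this forces $d^k=2$, which is false.

Thus $\alpha=\id$ and $g=f^{l-m}$. Conversely, every iterate of $f$ preserves $J_f$, and $J_{f^n}=J_f$ for $n\geq 1$. \qed

\begin{thebibliography}{FHOR}

\bibitem[AH]{AH} A. Algom and M. Hochman, Self-embeddings of Bedford--McMullen carpets, {\em Ergodic Theory Dynam. Systems} 39 (2019).

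\bibitem[BE]{BE} I. N. Baker and A. Eremenko, A problem on Julia sets, {\em Ann. Acad. Sci. Fenn. Ser. A I Math.} 12 (1987).

\bibitem[DS]{DS} T.-C. Dinh and N. Sibony, Dynamics in several complex variables: endomorphisms of projective spaces and polynomial-like mappings, in {\em Holomorphic dynamical systems}, Lecture Notes in Math. 1998, Springer, 2010.

\bibitem[Du]{Du} R. Dujardin, Polynomial automorphisms of $\C^2$ with the same equilibrium measure, arXiv:2610.37600.

\bibitem[DFG]{DFG} R. Dujardin, C. Favre and T. Gauthier, When do two rational functions have locally biholomorphic Julia sets?, {\em Trans. Amer. Math. Soc.} 376 (2023).

\bibitem[EKM]{EKM} M. Elekes, T. Keleti and A. M\'ath\'e, Self-similar and self-affine sets: measure of the intersection of two copies, {\em Ergodic Theory Dynam. Systems} 30 (2010).

\bibitem[FP1]{FP1} C. Favre and J. V. Pereira, Foliations invariant by rational maps, {\em Math. Z.} 268 (2011).

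\bibitem[FP2]{FP2} C. Favre and J. V. Pereira, Webs invariant by rational maps on surfaces, {\em Rend. Circ. Mat. Palermo} 64 (2015).

\bibitem[FHOR]{FHOR} J. M. Fraser, A. M. Henderson, E. J. Olson and J. C. Robinson, On the Assouad dimension of self-similar sets with overlaps, {\em Adv. Math.} 273 (2015).

\bibitem[JX]{JX} Z. Ji and J. Xie, Local rigidity of Julia sets, arXiv:2302.02562.

\bibitem[La]{La} S. Lamy, L'alternative de Tits pour $\mathrm{Aut}[\C^2]$, {\em J. Algebra} 239 (2001).

\bibitem[Le]{Le} G. Levin, Symmetries on the Julia set, {\em Math. Notes} 48 (1990).

\bibitem[LP]{LP} G. Levin and F. Przytycki, When do two rational functions have the same Julia set?, {\em Proc. Amer. Math. Soc.} 125 (1997).

\bibitem[LR]{LR} F. Loray and J. Rebelo, Minimal, rigid foliations by curves on $\C\P^n$, {\em J. Eur. Math. Soc.} 5 (2003).

\bibitem[Mo]{Mo} A. Moriwaki, Arithmetic height functions over finitely generated fields, {\em Invent. Math.} 140 (2000).

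\bibitem[SS]{SS} W. Schmidt and N. Steinmetz, The polynomials associated with a Julia set, {\em Bull. London Math. Soc.} 27 (1995).

\bibitem[Si]{Si} Y.-T. Siu, Analyticity of sets associated to Lelong numbers and the extension of closed positive currents, {\em Invent. Math.} 27 (1974).

\bibitem[Ue]{Ue} K. Ueno, Symmetries of Julia sets of nondegenerate polynomial skew products on $\C^2$, {\em Michigan Math. J.} 59 (2010).

\bibitem[Vi]{Vi} G. Vigny, Rigidity of the Julia set for H\'enon--Sibony maps, arXiv:2605.20935.

\bibitem[Ye]{Ye} H. Ye, Rational functions with identical measure of maximal entropy, {\em Adv. Math.} 268 (2015).

\bibitem[Z1]{Z1} Y. Zhang, Measure rigidity for regular polynomial endomorphisms and applications, arXiv:2608.23749.

\bibitem[Z2]{Z2} Y. Zhang, A general endomorphism of $\P^k$ has trivial iterated centralizer, arXiv:2609.09858.

\end{thebibliography}

\end{document}
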